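# Proof of the Decrease of Larmor Tunneling Times with Lower Incident Energy and Higher Barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does a slower particle tunnel in less time? Spierings and Steinberg found that the Larmor time of atoms crossing a Gaussian barrier falls when the energy is lowered or the barrier is raised, using two barrier heights and energies near the top. We prove both trends, down to zero energy. For a Gaussian barrier of any height $V_0$ and any $1/e^2$ radius $\sigma$, the Larmor time strictly decreases with $V_0$ whenever $V_0-E\ge\min(E,2\hbar^2/m\sigma^2)$. For a class of log-concave barriers that includes the Gaussian, it strictly increases with $E$ from zero up to a peak near the top. We locate this peak to within a shape-dependent multiple of $\hbar^2/m\sigma^2$. For opaque barriers it lies above the top if $VV''''<4V''^2$ there, and below the top if the inequality is reversed.

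---

The time taken by tunneling has several inequivalent definitions [1]. Among the interaction times, the Larmor time has become a precision observable. A weak field localized on the barrier rotates the spin of the particle, and the rotation of the transmitted spins is read as a time [2–4].

Büttiker's solution for a rectangular barrier predicted that this time can shrink as tunneling becomes less likely [3]. Following a first measurement with ultracold atoms [5], Spierings and Steinberg observed the effect for a Gaussian barrier [6]. The time fell with lower energy and with greater barrier height, in agreement with their numerical calculations. Schach and Giese later treated a closely related clock time, in closed form for rectangular barriers and numerically for Gaussian ones, and found that the position of its maximum depends on opacity and shape [7]. Davies and Easson derived threshold laws for the stationary Peres clock with compactly supported potentials [8]. Rigorous asymptotics of scattering amplitudes are known near a barrier top [9] and at low energy for exponential tails [10]. To our knowledge, neither observed trend has been proved for the Gaussian barrier or for a general class of smooth barriers.

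Here we prove both. The height law holds for every Gaussian barrier, with explicit constants. The energy law holds for an infinite-dimensional class of shapes, and we determine where it ends.

We consider one particle and a barrier $V_0w(x)$, with $w(0)=1$ and a probe of the same profile, as in Ref. [6]. The length unit $\ell$ is fixed by $w''(0)=-2$. Energies are measured in units of $E_\ell=\hbar^2/2m\ell^2$ and times in units of $\hbar/E_\ell$. The Gaussian is then $w=e^{-x^2}$, with $E_\ell=\hbar^2/m\sigma^2$. With $\lambda=V_0/E_\ell$ and $E=k^2$,

$$\psi''=Q\psi,\qquad Q=\lambda w-E,\qquad \tau_y=-\partial_\lambda\arg t, \tag{1}$$

where $t$ is the transmission amplitude.

Our first result concerns the barrier height.

**Theorem 1.** *For the Gaussian barrier and every $E>0$,*

$$\partial_\lambda\tau_y<0\qquad\text{whenever}\qquad \lambda-E\ge\min(E,2). \tag{2}$$

The proof continues $t$ to complex heights. Its poles $\lambda_n$ lie in the upper half-plane, and

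$$\tau_y=\sum_n\frac{\operatorname{Im}\lambda_n}{(\lambda-\operatorname{Re}\lambda_n)^2+(\operatorname{Im}\lambda_n)^2}. \tag{3}$$

We show that every pole satisfies $\operatorname{Re}\lambda_n<E+\min(E,2)$. In the range (2), every Lorentzian in the sum is therefore decreasing (Supplementary Sec. II).

No semiclassical approximation enters. The nominal parameters of Ref. [6] give $E_\ell\approx k_B\times3.3$ nK and $\lambda\approx27$ and $35$. Theorem 1 then shows that the higher barrier gives the shorter time at every incident velocity below about $3.97$ mm/s. The time keeps falling however far the barrier is raised.

For the energy law, write $w=e^{-U}$. We call the barrier *regular* if $U$ is even, convex and real-analytic, and extends analytically to a sector $|\arg x|<\theta_0$ in which $U'\ne0$ and, for some $K_0$,

$$-\tfrac12\arg x\le\arg U'(x)\le K_0\arg x\qquad(0\le\arg x<\theta_0). \tag{4}$$

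Examples are the Gaussian, any $U=x^2+c_4x^4+\dots+c_{2n}x^{2n}$ with nonnegative coefficients, and every positive power of $\operatorname{sech}$, suitably rescaled. Define

$$r=\frac{w''''(0)}{w''(0)^2},\qquad E_p=\lambda+\frac{4-r}{56\,\zeta(3)}\ln(1+\lambda), \tag{5}$$

where $\zeta$ is the Riemann zeta function.

**Theorem 2.** *For each regular barrier there is a constant $C_w$, depending only on the shape $w$, such that for all $\lambda>0$,*

$$\begin{aligned}\partial_E\tau_y&>0\quad\text{for}\quad 0<E\le E_p-C_w,\\ \partial_E\tau_y&<0\quad\text{for}\quad E_p+C_w\le E\le\lambda+\sqrt\lambda .\end{aligned} \tag{6}$$

The Gaussian has $r=3$. Its Larmor time therefore increases over the entire tunneling range $0<E\le\lambda$ once $\lambda$ is large enough. A $\operatorname{sech}$ barrier has $r=5$, and for large $\lambda$ the trend reverses before the top is reached. The identification of the peak with the barrier top in Ref. [6] is thus accurate up to the logarithmic shift in Eq. (5). The constant $C_w$ cannot be dropped. For a thin barrier, $\lambda\ll k$, the Born series gives $\tau_y\simeq(2k)^{-1}\int w\,dx$, which decreases with energy even for $E<\lambda$.

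The proof also explains why transmitted particles follow this trend, although they cross the whole barrier. In the semiclassical regime below the top, $\partial_E\tau_y$ is asymptotic to the energy derivative of

$$\tau_{\rm cl}=\int_{x_t}^\infty\frac{w\,dx}{\sqrt{E-\lambda w}},\qquad \lambda w(x_t)=E. \tag{7}$$

This is the probe-weighted time of a classically *reflected* particle. A slower particle turns around where the probe is weaker, and log-concavity ensures that this outweighs its lower speed.

The Eckart barrier $w=\operatorname{sech}^2x$ is the borderline case $r=4$ and provides a check. Set $\nu=\sqrt{\lambda-1/4}>0$ and $h(y)=\operatorname{Re}(\Gamma'/\Gamma)(\tfrac12+iy)$. The known amplitude [11] gives $\tau_y=[h(\nu+k)-h(\nu-k)]/2\nu$. For large $\lambda$ this peaks at $E=\lambda-\tfrac14+1/(14\zeta(3))+o(1)$, with no logarithm, as Eq. (5) requires.

Two consequences bear on measurements. First, the precession angle in a finite field is the integral of $\tau_y$ between the heights seen by the two spin states. Both laws therefore hold at finite field if all heights in that interval satisfy the hypotheses. Second, a weak clock reads the average of $\tau_y$ with weight $f(v-v_0)|t|^2$, where $f$ is the incident velocity profile. The importance of this spread was stressed in Ref. [12]. If $f$ is log-concave, as the Thomas–Fermi profile is, then $f(v-v_0')/f(v-v_0)$ is nondecreasing in $v$ for $v_0'>v_0$. The average then increases with $v_0$ as long as the packet lies within the first range of Eq. (6).

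These results establish the two observed trends far beyond the measured window, for noninteracting particles. We have not computed $C_w$. Theorem 2, unlike Theorem 1, therefore does not certify a numerical interval at the two heights of Ref. [6]. An explicit value of $C_w$ and the effect of atomic interactions remain open.

---

# Supplementary Material: Proof of the Decrease of Larmor Tunneling Times with Lower Incident Energy and Higher Barriers

## I. Larmor Time Formulas

Let $\psi$ be the solution of Eq. (1) with $\psi\sim e^{ikx}$ as $x\to+\infty$. Since $w$ is even,

$$F:=\frac1t=\frac{\psi(0)\psi'(0)}{ik}. \tag{S1}$$

Put $M=-\psi'/\psi$. The diagonal of the outgoing Green function is $g(x)=[M(x)+M(-x)]^{-1}$. First-order perturbation theory gives the standard relation [13]

$$\Phi:=\partial_\lambda\ln F=\int w\,g\,dx,\qquad \tau_y=\operatorname{Im}\Phi. \tag{S2}$$

Now take $w=e^{-x^2}$ and fix $E>0$. The Volterra equation for $\psi$ shows that $F$ is entire in $\lambda$. For large $|\lambda|$ it also bounds $\psi$ and $\psi'$ by a constant at $X=\sqrt{\ln|\lambda|}$. Between $X$ and $0$ they grow by at most $\exp O(X\sqrt{|\lambda|})$. Thus $F$ has order at most $1/2$. It is nonconstant, with $F(0)=1$, so Hadamard's theorem gives

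$$F=\prod_n(1-\lambda/\lambda_n).$$

This yields Eq. (3). The $\lambda_n$ are reciprocal eigenvalues of the scattering kernel, as used by Weinberg [14].

At a zero of $F$ the current $\operatorname{Im}(\bar\psi\psi')$ vanishes at the origin and tends to $k$ at infinity. Hence $\operatorname{Im}\lambda_n\int_0^\infty w|\psi|^2dx=k$, and $\operatorname{Im}\lambda_n>0$.

## II. Dependence on Barrier Height

By Eq. (3), Theorem 1 follows if there is no zero with

$$\operatorname{Im}\lambda>0,\qquad \operatorname{Re}\lambda\ge E+\min(E,2).$$

Suppose that $\lambda$ is such a zero.

### A. Energies $E\le2$

Set $K=x-ik$ and $\chi=e^{x^2/2}(\psi'-ik\psi)$. Differentiation gives

$$\chi'=K\chi+\lambda\sqrt w\,\psi,\qquad \chi''=(\lambda w+K^2+1)\chi. \tag{S3}$$

Write $-\chi'/\chi=K+A+iB$ with $A$ and $B$ real. Then

$$\begin{aligned}-A'&=w\operatorname{Re}\lambda+2-E+(B-k)^2-(2x+A)A,\\ -B'&=w\operatorname{Im}\lambda+2kA-2(x+A)B.\end{aligned} \tag{S4}$$

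Integrating the equation for $\psi'-ik\psi$ from infinity gives

$$\psi'-ik\psi=-\lambda w\,e^{ikx}\,[1+O(w)]\int_0^\infty e^{-2Ks-s^2}ds .$$

With Eq. (S3), this implies $A+iB=1/K+O(x^{-3})$. So $A,B>0$ for large $x$.

For $E\le2$ the source terms in Eq. (S4) are nonnegative, so $A$ and $B$ remain positive as $x$ decreases to $0$. They cannot diverge, because $x+A>0$ makes $|\chi|$ increase in that direction.

If $\psi(0)=0$, Eq. (S3) gives $-\chi'/\chi=ik$ at the origin, contradicting $A(0)>0$. If $\psi'(0)=0$, it gives $-\chi'/\chi=-i(\lambda-E)/k$. Then $B(0)=(2E-\operatorname{Re}\lambda)/k\le0$, again a contradiction.

### B. A Monotone Current for $E\ge2$

We use a weighted form of Hille's Green transform [15] on a complex ray. Complex scaling was combined with numerical-range bounds in Ref. [16]. Here the phase of the weight rotates along the ray.

Let $\alpha=\arg\lambda\in(0,\pi/2)$. For $\gamma\in(0,\pi/2)$ define

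$$c=\cot\gamma,\qquad u_0=\max(0,\tfrac\pi2-\alpha-\gamma),\qquad \beta=\alpha+\gamma+u_0 .$$

Then $\pi/2\le\beta\le\pi/2+\gamma$. By the intermediate value theorem we can choose $\gamma$ so that

$$c\,(\tfrac{3\pi}2-u_0)=\ln(|\lambda|/E). \tag{S5}$$

On the ray $x=e^{i\gamma/2}y$, $y\ge0$, the Gaussian decays and $\psi\sim e^{ikx}$ tends to zero exponentially. In Secs. II B and II C, primes on $\psi$, $\omega$ and $H$ denote $y$ derivatives. With $p=y^2\sin\gamma$ and $u=p+u_0$,

$$\psi''=P\psi,\qquad P=R(u)e^{i(\beta-u)}-Ee^{i\gamma},\qquad R(u)=|\lambda|e^{-cp}=Ee^{c(3\pi/2-u)} .$$

Let $\omega(y)=\Omega(u)\in[0,\pi]$, where $\Omega$ is the $C^1$ function

$$\Omega(u)=\begin{cases}u,&u\le2\pi/3,\\ \pi-2\big(\sqrt{3\pi/2}-\sqrt u\big)^2,&2\pi/3\le u\le3\pi/2,\\ \pi,&u\ge3\pi/2.\end{cases}$$

Define the current

$$H=\operatorname{Im}(e^{i\omega}\bar\psi\psi')-\tfrac12\omega'\cos\omega\,|\psi|^2 .$$

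It is continuous and vanishes at infinity. It also vanishes at $y=0$, since $\psi(0)\psi'(0)=0$ and $\omega'(0)=0$. Differentiation gives

$$H'=\sin\omega\,\big|\psi'-\tfrac i2\omega'\psi\big|^2+\big(\Lambda+\tfrac14\omega'^2\sin\omega\big)|\psi|^2, \tag{S6}$$

where $\Lambda=\operatorname{Im}(e^{i\omega}P)-\tfrac12\omega''\cos\omega$. Explicitly,

$$\Lambda=R\sin(\beta+\omega-u)-E\sin(\omega+\gamma)-\sin\gamma\,(\Omega_u+2p\,\Omega_{uu})\cos\omega .$$

We show next that $\Lambda\ge0$. Then $H'\ge0$ and $H'$ is not identically zero, which contradicts $H(0)=H(\infty)=0$.

### C. Positivity of $\Lambda$

*Outer interval, $u\ge3\pi/2$.* Here $\Lambda=E\sin\gamma-R\sin(\beta-u)$. For $u\le\beta+\pi$ the last sine is nonpositive. For $u=\beta+\pi+v$ with $v\ge0$,

$$R\sin(\beta-u)\le E\max_{v\ge0}\big(e^{-cv}\sin v\big)=Ee^{-c\gamma}\sin\gamma\le E\sin\gamma .$$

*Middle interval, $2\pi/3\le u\le3\pi/2$.* Put $d=\pi-\omega$ and $l=u-\omega$, both nonnegative. Their sum is convex in $u$, with endpoint values $\pi/3$ and $\pi/2$. So $d+l\le\pi/2$, and

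$$\sin(\beta-l)\ge\sin\beta\cos l\ge\cos\gamma\sin d .$$

Also $R\ge E$ and $\Omega_u+2p\Omega_{uu}\ge\Omega_u+2u\Omega_{uu}=-2$. Therefore

$$\Lambda\ge E\cos\gamma\sin d+E\sin(\gamma-d)-2\sin\gamma\cos d=(E-2)\sin\gamma\cos d\ge0 .$$

*Inner interval, $u_0\le u\le2\pi/3$.* Here

$$\Lambda=R\sin\beta-E\sin(u+\gamma)-\sin\gamma\cos u .$$

We use $\operatorname{Re}\lambda/E\ge1+2/E$ and the inequality

$$(1+2/E)^{2/3}\ge1+1/E\qquad(E\ge1). \tag{S7}$$

Suppose first that $\beta=\pi/2$. For $u\ge\pi/2$ the bound $R\ge E$ suffices. For $u\le\pi/2$, Eqs. (S5) and (S7) give $R\ge Ee^{c\pi}\ge E(|\lambda|/E)^{2/3}\ge E+1$, which also suffices.

Otherwise $u_0=0$, $\beta=\alpha+\gamma$ and $\tan\alpha>c$. Since $\sin\gamma\cos u\le\sin(u+\gamma)$, it is enough to prove $R\sin\beta\ge(E+1)\sin(u+\gamma)$. This reads

$$(1+c\tan\alpha)\operatorname{Re}\lambda\ge(E+1)\,e^{cu}(\cos u+c\sin u).$$

On $[0,\pi]$ the function $e^{cu}(\cos u+c\sin u)$ is largest at $u=2\arctan c$. By Eq. (S5) its value there is

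$$e^{2c\arctan c}=(|\lambda|/E)^q,\qquad q=\frac4{3\pi}\arctan c<\min\Big(\frac23,\frac c2\Big).$$

Now $|\lambda|=\operatorname{Re}\lambda\,\sec\alpha$ and $\sec^q\alpha\le1+q\tan\alpha$. It thus suffices that

$$\Big(1+\frac2E\Big)^{1-q}\;\frac{1+c\tan\alpha}{1+q\tan\alpha}\ge1+\frac1E .$$

If $c\le1$, then $q\le1/3$ and the fraction is at least $1$, so Eq. (S7) applies.

If $c>1$, then $c\tan\alpha>1$ and the fraction is at least $4/3$. This exceeds $(1+1/E)^{1/2}$ for $E\ge2$. The first factor is also at least $(1+1/E)^{1/2}$, by Eq. (S7) and $q<2/3$.

Hence $\Lambda\ge0$ everywhere, and Theorem 1 is proved. ∎

## III. Dependence on Incident Energy

In this section $c$ and $C$ are positive constants independent of $E$ and $\lambda$, and $f\asymp f'$ means that the ratio lies between two such constants. Set

$$b=\sqrt\lambda,\qquad \epsilon=\frac{\lambda-E}{2b},\qquad \eta=\ln\frac\lambda E .$$

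For $E<\lambda$, also set $a_t=U'(x_t)$. We estimate $\partial_E\tau_y$ in three regimes and then show that they exhaust all cases.

### A. Contour and Stability Estimates

By Eq. (4), $\arg U'$ is a bounded harmonic function in the sector. The gradient estimate for harmonic functions gives $|U''/U'|\le C/|x|$ in a smaller sector. Together with convexity, this implies

$$|U'(x)|\asymp U'(|x|),\qquad \operatorname{Re}U\asymp|U|\asymp|xU'| \tag{S8}$$

in a sufficiently narrow sector. There $w$ decays at least exponentially and $g$ is bounded at infinity, so the contour in Eq. (S2) may be deformed.

For $\eta\ge0$, define $x_1\ge0$ by $U(x_1)=\eta-\min(\eta/2,1)$. Let $\Gamma$ consist of $[-x_1,x_1]$, the ray $x_1+e^{i\theta}[0,\infty)$, and its reflection through the origin. The angle $\theta>0$ is small and fixed. We orient $\Gamma$ from left to right, and choose the even branch $S=\sqrt Q$ that tends to $-ik$ at both ends.

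Write $z=U-\eta$, so that $Q=E(e^{-z}-1)$. By Eq. (4), the argument of $U-U(x_1)$ on the ray lies in $[\theta/2,(K_0+1)\theta]$. While $\operatorname{Re}z\le\ln(1/\sin\theta)$, we therefore have $0<\operatorname{Im}z<\pi/2$ and $\operatorname{Im}Q<0$. Beyond that point, $\arg Q$ is within $\theta$ of $-\pi$. Thus $-\pi-\theta\le\arg Q\le0$, and

$$\operatorname{Re}(S\,dx)\ge c\,|S\,dx|\quad\text{on }\Gamma. \tag{S9}$$

This is a progressive path in Olver's sense [17]. The same argument for smaller angles shows that $Q$ has no zeros between the ray and the real axis. The wedge condition on $U-U(x_1)$ also gives, on $\Gamma$,

$$|Q|\asymp\begin{cases}\lambda\min(1,\eta+|x|^2),&\eta\le2,\\ E\max(1,e^{-\operatorname{Re}z}),&\eta\ge2.\end{cases} \tag{S10}$$

Let $Y=-\partial_EM$. Then

$$M'=M^2-Q,\qquad Y'=2MY-1,\qquad \partial_Eg=[Y(x)+Y(-x)]\,g^2. \tag{S11}$$

We repeatedly use the following bound. If $dX/ds=-BX+f$ with $\operatorname{Re}B\ge c$, then

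$$|X(s)|\le|X(s_0)|e^{-c(s-s_0)}+\int_{s_0}^se^{-c(s-s')}|f(s')|\,ds'. \tag{S12}$$

Write $M=S(1+\mu_1)$ and $Y=(1+\mu_2)/2S$, and put $\varpi=|Q'|\,|Q|^{-3/2}$. Traverse $\Gamma$ from right to left, with $ds=|S\,dx|$. Equation (S11) becomes

$$\begin{aligned}d\mu_1/ds&=-\xi(2+\mu_1)\mu_1+O(\varpi)(1+|\mu_1|),\\ d\mu_2/ds&=-2\xi(1+\mu_1)\mu_2+O(|\mu_1|)+O(\varpi)(1+|\mu_2|).\end{aligned} \tag{S13}$$

Here $|\xi|=1$, and $\operatorname{Re}\xi\ge c$ by Eq. (S9). Both $\mu_j$ vanish at the right end of $\Gamma$. If $\varpi$ is small throughout, Eq. (S12) gives $\mu_j=O(\sup\varpi)$. If $\varpi$ has a small majorant that varies slowly in $s$, the $\mu_j$ are bounded by a multiple of that majorant.

### B. Semiclassical Regime

Suppose that $\eta\le2$ and $\epsilon\to+\infty$, or that $\eta\ge2$ and $k/a_t\to\infty$.

In the first case $k\eta\asymp\epsilon$, and Eq. (S10) gives

$$\varpi\le\frac C{k\eta},\qquad \int_\Gamma|wQ^{-3/2}dx|\le\frac C{\lambda k\eta}. \tag{S14}$$

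In the second case Eq. (S8) gives $a_t\asymp\eta/x_t$ and $|U'|\le Ca_t(1+|z|)$. It also gives $|U'|\ge ca_t$ on $\Gamma$, except on the real segment where $U<\eta/2$. By Eq. (S10), both $k\varpi/|U'|$ and $\lambda k|wQ^{-3/2}|$ are $O(e^{-|\operatorname{Re}z|/2})$. The exceptional segment contributes at most $2x_te^{-\eta/4}\le C/a_t$ to the integral of this exponential. Hence

$$\varpi\le\frac{Ca_t}k,\qquad \int_\Gamma|wQ^{-3/2}dx|\le\frac C{\lambda ka_t}. \tag{S15}$$

In both cases $\sup\varpi\to0$, so $\partial_Eg=[1+o(1)]/4Q^{3/2}$ uniformly on $\Gamma$. The leading term is evaluated by collapsing the contour onto the real axis:

$$\operatorname{Im}\int_\Gamma\frac{w\,dx}{4Q^{3/2}}=\partial_E\operatorname{Im}\int_\Gamma\frac{w\,dx}{2S}=\partial_E\tau_{\rm cl}.$$

Regard $L=1/U'$ as a function of $U$. Convexity makes it nonincreasing. Changing variables in Eq. (7),

$$\tau_{\rm cl}=\frac k\lambda I(\eta),\qquad I(\eta)=\int_0^\infty\frac{L(\eta+z)e^{-z}}{\sqrt{1-e^{-z}}}\,dz,\qquad \partial_E\tau_{\rm cl}=\frac{I/2-I'}{\lambda k}.$$

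We have $I'\le0$. For $\eta\ge2$, the range $z\le1$ gives $I\ge c/a_t$. For $\eta\le2$ we have $I\ge c$. For small $\eta$, the range $z\le\eta$ and $-L'(U)\asymp U^{-3/2}$ give $-I'\ge c/\eta$.

Thus $\partial_E\tau_{\rm cl}$ is at least a constant times the integral bound in Eq. (S14) or (S15). It follows that

$$\partial_E\tau_y=[1+o(1)]\,\partial_E\tau_{\rm cl}>0. \tag{S16}$$

### C. Low-Energy Regime

Suppose that $\lambda\to\infty$ with $\eta\ge2$ and $k/a_t$ bounded. Define $x_*$ by $\lambda w(x_*)=U'(x_*)^2$, and put $a=U'(x_*)$. Then $x_*\to\infty$. The ratio $\nu=k/a$ is bounded, since $a_t\le a$ if $x_t\le x_*$, and $k<a$ otherwise.

Put $s=a(x-x_*)$. Replace the height by $\rho\lambda$, keeping $a$ and $x_*$ fixed. The equation becomes

$$u_{ss}=(\rho W-\nu^2)u,\qquad W=\lambda w/a^2 .$$

Convexity gives $W\le e^{-s}$. The bound $|U''/U'|\le C/x$ gives $W\to e^{-s}$ locally uniformly. We allow complex parameters with $|\rho-1|<1/2$, $|\operatorname{Im}\nu|<1/4$ and $\nu$ bounded. The limits below are locally uniform in them.

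By dominated convergence in the Volterra series, the solution $f_\nu\sim e^{i\nu s}$ tends to

$$\Gamma(1-2i\nu)\,\rho^{i\nu}I_{-2i\nu}(2\sqrt\rho\,e^{-s/2}),$$

where $\Gamma$ here is the gamma function and $I_{-2i\nu}$ is a modified Bessel function.

Next let $u$ be the even or the odd solution in $x$. Choose $s_0$ large enough that $\operatorname{Re}(\rho W-\nu^2)\ge1$ on $-ax_*\le s\le-s_0$. On this interval $|u|^2$ is convex, and its slope vanishes at the left end. Normalizing $u(-s_0)=1$ therefore gives $|u|\le1$ there. Every subsequential limit solves the limiting equation and is bounded as $s\to-\infty$. It is consequently the multiple of $K_{2i\nu}(2\sqrt\rho\,e^{-s/2})$ fixed by the normalization.

Let $J(\nu)$ be the Wronskian of $u$ and $f_\nu$. The Wronskian in $s$ of the two Bessel functions is a constant independent of $\nu$ and $\rho$. Since $u$ is even in $\nu$,

$$\frac{J(-\nu)}{J(\nu)}\to\rho^{-2i\nu}\,\frac{\Gamma(1+2i\nu)}{\Gamma(1-2i\nu)} .$$

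Up to a factor independent of $\rho$, the left side is $e^{2i\delta}$, where $\delta$ is the even or odd phase shift. The two phase shifts add to $\arg t$ modulo $\pi$. By Cauchy's estimates we may differentiate the limit in $\rho$ and $\nu$, including at $\nu=0$. We obtain $\partial_\nu(\lambda\tau_y)\to2$, that is,

$$\partial_E\tau_y=\frac{1+o(1)}{\lambda ka}>0. \tag{S17}$$

### D. Barrier-Top Regime

Suppose that $\lambda\to\infty$ with $\epsilon$ bounded and of either sign. Constants may now depend on the bound for $\epsilon$. Put $x=y/\sqrt b$ and take $y$ on the line $e^{i\theta}\mathbb R$. With $a_4=r/6$, the equation is $\psi_{yy}=P\psi$, where

$$P=2\epsilon+b(w-1)=P_0+a_4y^4/b+O(y^6/b^2),\qquad P_0=2\epsilon-y^2 .$$

From here on $M$, $Y$ and $g$ refer to this equation, with $Y=\partial M/\partial(2\epsilon)$. They obey Eq. (S11) with $P$ in place of $Q$. Moreover,

$$\lambda\,\partial_E\Phi=\int w\,n\,dy,\qquad n=[Y(y)+Y(-y)]\,g^2 .$$

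A subscript $0$ denotes the same quantities for $P_0$.

*The parabolic problem.* Rotation to $\arg y=\pi/4$ turns $-\partial_y^2+P_0$ into a harmonic oscillator with eigenvalues $2\epsilon-i(2j+1)$, $j\ge0$. The integral of $n_0$ is the trace of its inverse square. Thus

$$D(\epsilon):=\operatorname{Im}\int n_0\,dy=\sum_{j\ge0}\frac{4\epsilon(2j+1)}{[4\epsilon^2+(2j+1)^2]^2}=\tfrac72\zeta(3)\,\epsilon+O(\epsilon^3). \tag{S18}$$

Note that $D$ has the sign of $\epsilon$.

No eigenvalue vanishes for real $\epsilon$, so the solution that decays on the right grows on the left. Put $S_0=-iy$ on the right half of the line and $S_0=iy$ on the left. The standard parabolic-cylinder asymptotics [17] then give, at both ends,

$$M_0=S_0[1+O(y^{-2})],\qquad Y_0=[1+O(y^{-2})]/2S_0 .$$

These asymptotics are uniform for bounded complex $\epsilon$ near the real axis, which justifies differentiating in $\epsilon$.

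*Comparison on the right.* Fix a large $y_0$ and a small $\delta>0$. For $|y|\ge y_0$, the term $2\epsilon$ is a small relative perturbation of $b(w-1)$. The case $\eta=0$ of Sec. III A therefore gives Eq. (S9), together with $|P|\asymp\min(|y|^2,b)$ and $\varpi\le C/\min(|y|^2,b)$. By Eq. (S13), on the right half of the line,

$$M/\sqrt P-1,\quad 2\sqrt P\,Y-1\;=\;O\big(1/\min(|y|^2,b)\big). \tag{S19}$$

For $y_0\le|y|\le\delta\sqrt b$, set $\varrho=|y|^{-2}+|y|^2/b$ and

$$M-M_0=\frac{y^4X_1}{bS_0},\qquad Y-Y_0=\frac{y^4X_2}{bS_0^3}.$$

Subtracting the two copies of Eq. (S11) gives

$$\begin{aligned}X_1'&=S_0\big\{[2+O(\varrho)]X_1-a_4+O(\varrho)\big\},\\ X_2'&=S_0\big\{[2+O(\varrho)]X_2+[1+O(\varrho)]X_1\big\}.\end{aligned}$$

Both $X_j$ are bounded at $|y|=\delta\sqrt b$, by Eq. (S19). The function $\varrho$ is small and slowly varying. Equation (S12) therefore yields

$$X_1=a_4/2+O(\varrho),\qquad X_2=-a_4/4+O(\varrho). \tag{S20}$$

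*The center and the left.* In particular, $(M,Y)$ differs from $(M_0,Y_0)$ by $O(1/b)$ at $y=y_0e^{i\theta}$. Normalize both solutions to $1$ at that point. On $|y|\le y_0$ we have $P-P_0=O(1/b)$. The solutions of the linear equations, and their $\epsilon$ derivatives, thus differ by $O(1/b)$ there. The Wronskian in $g_0$ is bounded away from zero, so $wn-n_0=O(1/b)$ on this segment.

At $y=-y_0e^{i\theta}$ we obtain small initial values for Eq. (S13) and bounded initial values for the $X_j$. Equations (S19) and (S20) then hold on the left half of the line as well.

*Integration.* Substituting Eq. (S20) into $n$, and using $w=1-y^2/b+O(y^4/b^2)$, gives on the right

$$wn-n_0=\frac{3a_4/2-1+O(\varrho)}{4iby},\qquad y_0\le|y|\le\delta\sqrt b .$$

The left contributes equally, because $wn-n_0$ is even. The $O(\varrho)$ term integrates to $O(1/b)$. For $|y|\ge\delta\sqrt b$, both $wn$ and $n_0$ have integrals $O(1/b)$, by Eq. (S19) and the decay of $w$. Altogether,

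$$\lambda\,\partial_E\tau_y=D(\epsilon)+\frac{4-r}{32}\,\frac{\ln\lambda}{\sqrt\lambda}+O(\lambda^{-1/2}). \tag{S21}$$

If $|\epsilon|$ exceeds a sufficiently large multiple of $\ln\lambda/\sqrt\lambda$, the term $D(\epsilon)$ dominates. Then $\partial_E\tau_y$ has the sign of $\epsilon$, which is also the sign of $E_p-E$. Otherwise, Eqs. (S18) and (S21) give

$$\lambda^{3/2}\,\partial_E\tau_y=\tfrac74\zeta(3)\,(E_p-E)+O(1). \tag{S22}$$

### E. Completion of the Proof

Suppose that no constant $C_w$ satisfies Theorem 2. Then there is a sequence of pairs $(E,\lambda)$, with $0<E\le\max(E_p,\lambda+\sqrt\lambda)$ and $|E_p-E|\to\infty$, along which $\partial_E\tau_y$ does not have the sign of $E_p-E$. These conditions force $\lambda\to\infty$ and keep $\epsilon$ bounded below.

After passing to a subsequence, one of the following holds:

1. $\epsilon$ is bounded. This is excluded by Eqs. (S21) and (S22).
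2. $\epsilon\to+\infty$ and $\eta\le2$. This is excluded by Eq. (S16).
3. $\eta\ge2$ and $k/a_t\to\infty$. This is also excluded by Eq. (S16).
4. $\eta\ge2$ and $k/a_t$ is bounded. This is excluded by Eq. (S17).

In the last three cases $E<E_p$ for large $\lambda$, so the positive slope found there is the asserted one. Theorem 2 follows. ∎
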